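# Global existence, blow-up and slow decay of complex-valued solutions of the Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which solutions of the KdV equation $u_t-6uu_x+u_{xxx}=0$ with complex-valued Schwartz data are global. Near every real datum without a zero-energy resonance, the solution is global if and only if all eigenvalues of the associated Schrödinger operator are real. The same criterion holds for small data, except possibly when a conserved quantity $\mu\approx\int u_0$ lies in a thin cone around the imaginary axis. In particular, a small positive multiple of $q$ evolves globally if $\operatorname{Re}\int q>0$, and blows up in finite time if $\operatorname{Re}\int q<0$ and $\operatorname{Im}\int q\neq0$. For the global solutions without eigenvalues and with $\mu\ne0$, we find the long-time asymptotics along rays and in curved wedges approaching $x=0$. If $\gamma=|\arg\mu|/\pi\ne0$, then, however small the data, the solution decays no faster than $t^{\gamma-1/2}/\ln t$ and its $L^2$ norm tends to infinity.

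## 1. Introduction

This paper deals with the Cauchy problem for the Korteweg–de Vries (KdV) equation
$$u_t-6uu_x+u_{xxx}=0,\qquad u(x,0)=u_0(x),\qquad x\in\mathbb R, \tag{1}$$
where $u_0$ belongs to the Schwartz class $\mathcal S$ and may take complex values. The Lax pair for (1) is
$$Lf:=-f_{xx}+uf=k^2f,\qquad f_t=(2u+4k^2)f_x-u_xf .$$

Complex solutions occur in the theory of irrotational water waves [15] and in $PT$-symmetric wave models [6]. For them, conserved quantities such as $\int u^2$ control no norm, and singularities can form. Birnir [2] found an example of blow-up by inverse scattering. Bona and Weissler constructed singular periodic solutions [4] and singular two-soliton solutions on the line [5]; see [3] for the modified equation. Yuan and Wu [21] related the regularity of the imaginary part to that of the real part, and obtained global periodic solutions after adding enough dissipation [20].

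The blow-up results concern explicit or specially structured solutions. Deciding from $u_0$ whether the solution is global has remained open, even for small data. We know of no earlier proof that the set of global data on the line has an interior point.

Here we solve this problem near every generic real datum (Theorem 2), and for all small data outside a thin cone (Theorem 1). In both cases the only obstruction to global existence is a non-real eigenvalue of $L$. Smallness does not make the problem perturbative. Near $k=0$ the reflection coefficient is of order one and its modulus typically exceeds one, so the classical positivity argument for the inverse problem [7, 22] fails. We restore positivity by inserting an analytic weight. Blow-up comes from a winding number argument along the path of the complex soliton.

We also describe the global solutions for large $t$ (Theorem 3). For real data such asymptotics are classical [1, 8, 11]. For the nonlocal nonlinear Schrödinger equation, Rybalko and Shepelsky showed that complex scattering data make the decay rate depend on the ray [18]. In a step-like problem [19] they followed a stationary point into a spectral singularity along curved wedges, where the order of the parabolic cylinder functions grows with $t$. We use both techniques, within the $\bar\partial$ version [16, 10] of the Deift–Zhou method [9]. For (1), the wedges yield a decay exponent that depends on the argument of the mass and not on the size of the data.

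Section 2 collects the scattering theory. Section 3 contains the results on global existence and blow-up. The steepest descent analysis, which is also needed for one case of blow-up, occupies Section 4. Section 5 compares the outcome with the real case.

## 2. Scattering data and the basic RH problem

We write $\langle x\rangle=1+|x|$ and $\|u_0\|_*=\int\langle x\rangle^4|u_0|\,dx$. The Pauli matrices are denoted by $\sigma_1,\sigma_3$.

**Proposition 1.** *Problem (1) has a unique maximal solution $u\in C^\infty((t_-,t_+);\mathcal S)$. If $t_\pm$ is finite, then $\|u(\cdot,t)\|_{H^1}\to\infty$ as $t\to t_\pm$.*

*Proof.* See Appendix A. ∎

We call $u$ *global* if $t_\pm=\pm\infty$, and say that it *blows up* if both $t_\pm$ are finite.

For $\operatorname{Im}k\ge0$, the Jost solutions $e^{\pm ikx}m_\pm(x,t,k)$ of $Lf=k^2f$ are defined by
$$m_\pm(x,t,k)=1\pm\int_x^{\pm\infty}\frac{e^{2ik|y-x|}-1}{2ik}\,u(y,t)\,m_\pm(y,t,k)\,dy. \tag{2}$$
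Put
$$A(k)=-2ik+\int u_0(x)m_-(x,0,k)\,dx,\qquad B(k)=\int e^{-2ikx}u_0(x)m_-(x,0,k)\,dx,$$
$$T(k)=-\frac{2ik}{A(k)},\qquad R_\pm(k)=-\frac{B(\pm k)}{A(k)},\qquad \mu=A(0)=B(0),\qquad \theta(k)=2kx+8k^3t.$$
The condition $\mu\neq0$ means that $L$ has no zero-energy resonance.

**Proposition 2.** *The following hold for $t_-<t<t_+$.*

1. *$A$ is analytic in $\mathbb C^+$ and smooth in $\overline{\mathbb C^+}$, and $A+2ik$ is bounded with all derivatives. Moreover $B\in\mathcal S$ and $A(k)A(-k)-B(k)B(-k)=4k^2$.*
2. *For real $k$ with $A(k)\neq0$,*
$$T(k)m_\mp(k)=m_\pm(-k)+R_\pm(k)e^{\pm i\theta(k)}m_\pm(k). \tag{3}$$
3. *The eigenvalues of $L$ are the numbers $-\kappa_j^2$, where $i\kappa_j$ are the zeros of $A$ in $\mathbb C^+$. There are constants $\beta_j\neq0$ with $m_-(i\kappa_j)=\beta_je^{i\theta(i\kappa_j)}m_+(i\kappa_j)$.*
4. *$Tm_+m_-=1+u/(2k^2)+o(k^{-2})$ as $k\to i\infty$.*
5. *The functions $A+2ik\in C_b^2(\overline{\mathbb C^+})$, $B\in C_b^2(\mathbb R)$ and $m_\pm(x,0,\cdot)$ depend continuously on $u_0$ in the norm $\|\cdot\|_*$. If $\varepsilon=\|u_0\|_*\le1$, the first two have norm $O(\varepsilon)$, $m_\pm(0,0,k)=1+O(\varepsilon)$, and*
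$$\mu=\int u_0+\frac12\iint|x-y|u_0(x)u_0(y)\,dx\,dy+O(\varepsilon^3). \tag{4}$$

Items 1–4 are standard [7, 11], and their derivation does not use that $u$ is real. Item 5 is proved in Appendix A.

**Remark 1.** For $u_0=\mu\delta(x)$ we have $A=\mu-2ik$ and $B=\mu$. Hence $\sup|R_\pm|=|\mu|/|\operatorname{Re}\mu|$, which exceeds one unless $\mu$ is real. Small data are close to this example on the scale $k=O(\varepsilon)$.

**Assumption 1.** *$A$ has finitely many zeros $i\kappa_1,\dots,i\kappa_n$ in $\mathbb C^+$ ($n\geq0$), all simple. It has no real zeros, except possibly a simple zero at $k=0$.*

Under this assumption $R_\pm\in\mathcal S$. Set
$$c_j^\pm=\frac{2\kappa_j\beta_j^{\pm1}}{iA'(i\kappa_j)},\qquad g_j^\pm=c_j^\pm e^{\pm i\theta(i\kappa_j)} .$$
The residue of $Tm_\mp$ at $i\kappa_j$ equals $ig_j^\pm m_\pm(i\kappa_j)$.

Let $\mathbb H^2$ be the Hardy space of $\mathbb C^+$, and $P_-$ the projection of $L^2(\mathbb R)$ onto its orthogonal complement. Put $(\mathcal H_\phi h)(k)=(P_-[\phi h])(-k)$. Applying $P_-$ to (3) gives the Marchenko equations for $h=m_\pm-1\in\mathbb H^2$:
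$$h+\mathcal H_{R_\pm e^{\pm i\theta}}(1+h)+\sum_j\frac{ig_j^\pm\,(1+h(i\kappa_j))}{k+i\kappa_j}=0. \tag{5}$$

Next, define the row vector $M=(m_-,Tm_+)$ in $\mathbb C^+$, and extend it to $\mathbb C^-$ by $M(k)=M(-k)\sigma_1$. It is meromorphic off $\mathbb R$ and tends to $(1,1)$ at infinity. By (3), it satisfies the Riemann–Hilbert (RH) condition
$$M_+=M_-J,\qquad J=\begin{pmatrix}1&R_-(k)e^{-i\theta}\\-R_-(-k)e^{i\theta}&\omega(k)\end{pmatrix},\qquad k\in\mathbb R, \tag{6}$$
where $\omega(k)=1-R_-(k)R_-(-k)=4k^2/(A(k)A(-k))$. Finally, let
$$\nu(k)=-\frac1{2\pi}\ln\omega(k),\qquad k\neq0,$$
with the continuous branch vanishing at $\pm\infty$. This function is even and rapidly decreasing. If $\mu\neq0$, then $\nu+\pi^{-1}\ln|k|$ is smooth at $k=0$.

## 3. Global existence and blow-up

We start with two criteria that do not require smallness.

**Proposition 3.** *Let Assumption 1 hold, with all $\kappa_j$ real. Suppose that $V$ is bounded and analytic in $\mathbb C^+$ and continuous up to $\mathbb R$. Suppose also that, for both signs and all real $k\ne0$,*
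$$\operatorname{Re}V(k)>0,\qquad 4\operatorname{Re}V(k)\operatorname{Re}V(-k)>\big|V(k)R_\pm(k)+\overline{V(-k)R_\pm(-k)}\big|^2, \tag{7}$$
*and that $\operatorname{Re}(c_j^\pm V(i\kappa_j))\ge0$ for all $j$. Then $u$ is global.*

*Proof.* Consider (5) with the upper sign, whose coefficients are defined for all $(x,t)\in\mathbb R^2$. If $h\in\mathbb H^2$ solves the homogeneous equation, then
$$h(-k)+R_+e^{i\theta}h(k)-\sum_j\frac{ig_j^+h(i\kappa_j)}{k-i\kappa_j}\in\mathbb H^2 .$$
Multiply by $V(k)\overline{h(-\bar k)}\in\mathbb H^2$ and integrate over $\mathbb R$:
$$\int V(k)\Big(|h(-k)|^2+R_+e^{i\theta}h(k)\overline{h(-k)}\Big)dk+2\pi\sum_jg_j^+V(i\kappa_j)|h(i\kappa_j)|^2=0 .$$
The sum has nonnegative real part, because $e^{i\theta(i\kappa_j)}>0$. Since $\theta$ is odd, the real part of the integral equals
$$\int_0^\infty\Big[\operatorname{Re}V(k)|h(-k)|^2+\operatorname{Re}V(-k)|h(k)|^2+\operatorname{Re}\Big(\big(V(k)R_+(k)+\overline{V(-k)R_+(-k)}\big)e^{i\theta}h(k)\overline{h(-k)}\Big)\Big]dk .$$
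By (7), the integrand is a positive definite form in $(h(k),h(-k))$. Hence $h=0$.

Write $m_+=1+\int_0^\infty e^{iky}K(x,y)\,dy$, so that $u=-2\partial_xK(x,0)$. Then (5) reads
$$K(x,y)+F(2x+y)+\int_0^\infty F(2x+y+y')K(x,y')\,dy'=0,$$
$$F(z)=\frac1{2\pi}\int R_+(k)e^{8ik^3t+ikz}dk+\sum_jc_j^+e^{8\kappa_j^3t-\kappa_jz}.$$
Fix $t_0$. For $|t|\le t_0$, the function $F$ and its derivatives decrease rapidly as $z\to+\infty$, uniformly in $t$. So the integral operator $\mathcal F$ on $L^2(0,\infty)$ is compact, is norm continuous in $(x,t)$, and tends to zero as $x\to+\infty$.

We have shown that $I+\mathcal F$ is injective. Therefore $(I+\mathcal F)^{-1}$ is uniformly bounded for $x\ge0$, $|t|\le t_0$. Differentiating the equation in $x$ gives $\|\partial_x^jK(x,\cdot)\|_{L^2}\le C_j\langle x\rangle^{-1}$, and then $|\partial_x^jK(x,0)|\le C_j\langle x\rangle^{-1}$. Thus $\|u\|_{H^1(0,\infty)}$ is bounded on $(t_-,t_+)\cap[-t_0,t_0]$.

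The lower sign in (5) gives the same bound on $(-\infty,0)$. Proposition 1 completes the proof. ∎

The soliton attached to $\kappa_j$ has velocity $v_j=4\operatorname{Re}\kappa_j^3/\operatorname{Re}\kappa_j$, which can be negative.

**Proposition 4.** *Let Assumption 1 hold, let $\mu\neq0$, and let $\kappa_1\notin\mathbb R$. Then $u$ blows up in each of the following cases.*

*Case I: $v_1\ge0$, and $v_j\neq v_1$ for $j\neq1$.*

*Case II: $n=1$, $v_1<0$, and $|\operatorname{Im}\nu(k_*)|<\frac12$, where $k_*=\sqrt{-v_1/12}$.*

*Proof.* The solution $u(-x,-t)$ has the same function $A$, so it suffices to exclude $t_+=\infty$. Assume that $t_+=\infty$.

Since $\kappa_1^2\notin\mathbb R$, the map $(x,t)\mapsto\zeta=2\kappa_1x-8\kappa_1^3t$ is a real linear isomorphism of $\mathbb R^2$ onto $\mathbb C$. Fix $\zeta_0\in\mathbb C$ and consider the discs
$$\Omega_l=\{(x,t):|\zeta-\zeta_0-2\pi il|\le1\},\qquad l\in\mathbb Z .$$
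On them $x=v_1t+O(1)$. We let $l$ tend to infinity in the direction in which $t\to+\infty$.

We shall find a continuous function $y(x,t)$, a sign, and a constant $G\neq0$ independent of $\zeta_0$, such that
$$y\,(1+Ge^{\pm\zeta})=1+o(1)(1+|y|)\quad\text{uniformly on }\Omega_l. \tag{8}$$
This is impossible. Indeed, choose $\zeta_0$ with $Ge^{\pm\zeta_0}=-1$. For large $|l|$, (8) shows that $y\neq0$ on $\Omega_l$ and that $1/y=1-e^{\pm(\zeta-\zeta_0)}+o(1)$. So $1/y$ is continuous and zero-free on a disc, but has nonzero winding number on its boundary.

We prove (8) in Case I now, and in Case II in Section 4. Let $\mathcal H=\mathcal H_{R_+e^{i\theta}}$. We claim that, uniformly for $x\geq-C$,
$$\limsup_{t\to\infty}\|\mathcal H\|\le\tfrac14,\qquad \lim_{t\to\infty}\|P_-[\phi e^{i\theta}]\|_{L^2}=0\quad\text{for each }\phi\in L^2. \tag{9}$$
If $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$, integration by parts gives
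$$\int\phi(k) e^{i\theta+iks}dk=O((t+s)^{-2}),\qquad s\geq0 .$$
By density, this proves the second statement. It also proves that $\|\mathcal H_{\phi e^{i\theta}}\|\to0$ for every continuous $\phi$ vanishing at $0$ and $\infty$.

Since $R_+(0)=-1$, one such function is $R_++i/(k+i)$. Multiplication by $i/(k+i)$ is a contraction on $\mathbb H^2$, so $\|\mathcal H\|\le\|\mathcal H_{e^{i\theta}}\|+o(1)$. In the Fourier representation, $\mathcal H_{e^{i\theta}}$ has the kernel
$$(24t)^{-1/3}\operatorname{Ai}\big((2x+s+s')(24t)^{-1/3}\big),\qquad s,s'>0.$$
The square of its Hilbert–Schmidt norm is at most
$$\int_0^\infty s\operatorname{Ai}^2(s)\,ds+o(1)=\frac{\sqrt3}{18\pi}+o(1)<\frac1{16}.$$
This proves (9).

Put $y_j=m_+(x,t,i\kappa_j)$ and $z_j=g_j^+y_j$. Invert $I+\mathcal H$ in (5), use (9), and evaluate at $i\kappa_j$. The result is
$$y_j+\sum_{j'}\frac{z_{j'}}{\kappa_j+\kappa_{j'}}=1+o(1)(1+|z|).$$
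If $v_j<v_1$, then $g_j^+\to0$ on $\Omega_l$, so $z_j=o(1)(1+|z|)$. If $v_j>v_1$, then $g_j^+\to\infty$, so $y_j=o(1)|z|$. The Cauchy matrix $((\kappa_j+\kappa_{j'})^{-1})$ formed from the latter indices is invertible. Eliminating the corresponding $z_j$, we obtain $|z|\le C(1+|z_1|)$ and
$$y_1+\frac{P^2z_1}{2\kappa_1}=P+o(1)(1+|z_1|),\qquad P=\prod_{v_j>v_1}\frac{\kappa_1-\kappa_j}{\kappa_1+\kappa_j}\neq0 .$$
Since $z_1=c_1^+e^{-\zeta}y_1$, this is (8) with $y=y_1/P$. ∎

**Theorem 1.** *There are absolute constants $\varepsilon_0,C_0>0$ such that the following holds whenever $\varepsilon=\|u_0\|_*\le\varepsilon_0$.*

*(a) If $\operatorname{Re}\mu\ge C_0\varepsilon|\mu|$, then $L$ has no eigenvalues and $u$ is global.*

*(b) If $\operatorname{Re}\mu<-C_0\varepsilon|\mu|$, then $L$ has an eigenvalue.*

*(c) Whenever $L$ has an eigenvalue $-\kappa^2$, it is the only one, and $\mu=-2\kappa(1+O(\varepsilon))$. If this eigenvalue is real, $u$ is global. Otherwise $u$ blows up.*

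**Corollary 1.** *Let $q\in\mathcal S$. Put $\mathfrak m=\int q$ if this integral is nonzero, and $\mathfrak m=-\int\big(\int_{-\infty}^xq\big)^2dx$ otherwise. For all small $s>0$, the solution with $u_0=sq$ is global if $\operatorname{Re}\mathfrak m>0$. It blows up if $\operatorname{Re}\mathfrak m<0$ and $\operatorname{Im}\mathfrak m\neq0$.*

Indeed, $\arg\mu\to\arg\mathfrak m$ as $s\to0$, by (4).

**Theorem 2.** *Let $q\in\mathcal S$ be real and have no zero-energy resonance. There is $\delta>0$ such that, if $\|u_0-q\|_*<\delta$, then $u$ is global when all eigenvalues of $L$ are real, and blows up otherwise.*

**Remark 2.** If $q$ generates no solitons, all nearby complex data are therefore global. If it generates a soliton, the data that blow up are open and dense near $q$. To see this, let $\psi$ be an eigenfunction for $u_0$. The eigenvalue for $u_0+s\bar\psi^2$ is analytic in $s$, with derivative $\int|\psi|^4/\int\psi^2\ne0$ at $s=0$.

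**Remark 3.** We do not decide the case of small data without eigenvalues for which $|\operatorname{Re}\mu|<C_0\varepsilon|\mu|$. Nor do we treat neighbourhoods of large resonant real data.

*Proof of Theorem 1.* By item 5 of Proposition 2,
$$A(k)-A(k')=-2i(k-k')(1+O(\varepsilon)),\qquad k,k'\in\overline{\mathbb C^+}. \tag{10}$$
So $A$ has at most one zero in $\overline{\mathbb C^+}$, and it is simple. This gives the first sentence of (c), and Assumption 1 whenever there is an eigenvalue. For large $C_0$, part (b) follows from Rouché's theorem, by comparing $A$ with $\mu-2ik$ on the circle $|k+i\mu/2|=|\operatorname{Re}\mu|/4$.

*Global existence.* If $\mu=0$, then $R_\pm=O(\varepsilon)$, and Proposition 3 applies with $V=1$. Otherwise we take
$$V(k)=\frac{A(k)}{a-2ik},\qquad a=\begin{cases}|\mu|^2/\operatorname{Re}\mu&\text{in case (a)},\\-2\kappa&\text{in case (c) with }\kappa>0.\end{cases}$$
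In both cases $V$ is bounded and analytic in $\mathbb C^+$, and $V(\infty)=1$. The number $\tau=\varepsilon|a|/|\mu|$ is as small as we wish if $C_0$ is large and $\varepsilon_0$ is small. Moreover,
$$\varepsilon=O(\tau),\qquad \mu=O(\varepsilon),\qquad a\operatorname{Re}\mu=|\mu|^2(1+O(\tau)).$$

Write $p=2k$, and put
$$S(k)=\operatorname{Re}[A(k)(a+ip)],\qquad Z(k)=\tfrac12\big(B(k)+\overline{B(-k)}\big).$$
For either sign, (7) is equivalent to
$$S(k)>0,\qquad S(k)S(-k)>(a^2+p^2)|Z(k)|^2 .$$
The functions $A-\mu+ip$ and $B-\mu$ vanish at $0$. Their odd parts are $O(\varepsilon|p|)$, and their even parts are $O(\varepsilon\min(|p|,p^2))$. Hence the even and odd parts of $S$, and the function $Z$, satisfy
$$S_e=a\operatorname{Re}\mu+p^2(1+O(\tau)),\qquad S_o=-p\operatorname{Im}\mu+O\big(\tau|p|(|\mu|+|p|)\big),$$
$$|Z|^2=(\operatorname{Re}\mu)^2+O(\varepsilon^2p^2).$$
The terms $(a\operatorname{Re}\mu)^2$ cancel exactly in the following expression, and we get
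$$S_e^2-S_o^2-(a^2+p^2)|Z|^2=p^2(|\mu|^2+p^2)(1+O(\tau)).$$
Since $S_e>0$, this proves (7), and also $\operatorname{Re}V(0)>0$.

In case (a), the minimum principle gives $\operatorname{Re}V>0$ on $\overline{\mathbb C^+}$, so $A$ has no zeros. In case (c), $c^\pm V(i\kappa)=\kappa\beta^{\pm1}=\kappa(1+O(\varepsilon))$. Proposition 3 applies in both cases.

*Blow-up.* Let $\kappa\notin\mathbb R$. If $v_1\ge0$, we are in Case I of Proposition 4. Otherwise, (10) gives $\omega(k)=k^2(k^2+\kappa^2)^{-1}(1+O(\varepsilon))$. Since $k^2+\kappa^2$ is never real for real $k$,
$$2\pi\operatorname{Im}\nu(k)=\arg(k^2+\kappa^2)+O(\varepsilon),$$
with the principal argument. Now $k_*^2=(\operatorname{Im}\kappa)^2-\frac13(\operatorname{Re}\kappa)^2$, so
$$\operatorname{Re}(k_*^2+\kappa^2)=\tfrac23(\operatorname{Re}\kappa)^2>0 .$$
Thus $|\operatorname{Im}\nu(k_*)|\le\frac14+O(\varepsilon)$, and we are in Case II. ∎

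*Proof of Theorem 2.* For the real potential $q$, the $\kappa_j$ are simple and positive, $c_j^\pm>0$, $A$ has no real zeros, and $1-|R_\pm|^2\geq c\min(k^2,1)$ [7].

By Proposition 2 and Rouché's theorem, Assumption 1 persists for $u_0$ near $q$, and $\mu\ne0$. The $\kappa_j$ and $c_j^\pm$ change little, and $R_\pm$ change little in $C_b^2$. In particular, the $v_j$ remain positive and distinct. If some $\kappa_j$ is not real, Case I of Proposition 4 applies.

If all $\kappa_j$ are real, take $V=1$. The function
$$1-\tfrac14\big|R_\pm(k)+\overline{R_\pm(-k)}\big|^2$$
is even, and it vanishes at $0$ because $R_\pm(0)=-1$. It is $C^2_b$-close to the function $1-|R_\pm|^2$ belonging to $q$. It is therefore positive for $k\neq0$, and Proposition 3 applies. ∎

## 4. Asymptotics along rays and in curved wedges

Let Assumption 1 hold, with $\mu\neq0$. For $x<0<t$, the stationary points of $\theta$ are $\pm k_0$, where $k_0=\sqrt{-x/(12t)}$. From now on $\nu$ without an argument means $\nu(k_0)$, and $b=|\operatorname{Im}\nu|$.

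The scalar function
$$d(k)=\exp\Big\{i\int_{|s|>k_0}\frac{\nu(s)\,ds}{s-k}\Big\}=\Big(\frac{k_0-k}{k_0+k}\Big)^{-i\nu}e^{\chi(k)},\qquad \chi(k)=-i\int_{k_0}^\infty\ln\frac{s-k}{s+k}\,d\nu(s),$$
satisfies $d(-k)=1/d(k)$, and $d_+=d_-\omega$ for real $k$ with $|k|>k_0$. Put $r_1=R_-(k_0)$, $r_2=R_-(-k_0)$, and
$$\psi_{12}=-\frac{r_1\Gamma(1+i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2+\frac{\pi i}4},\qquad \psi_{21}=-\frac{r_2\Gamma(1-i\nu)}{\sqrt{2\pi}}e^{\frac{\pi\nu}2-\frac{\pi i}4},$$
$$\lambda=(192tk_0^3)^{i\nu/2}e^{\chi(k_0)-8itk_0^3},\qquad \mathsf B=\begin{pmatrix}0&\lambda^{-2}\psi_{12}\\\lambda^2\psi_{21}&0\end{pmatrix}.$$

Let $\mathcal I\subset(0,\infty)$ be a bounded interval on which $\sup|\operatorname{Im}\nu(\cdot)|<\frac12$. Its left end may be $0$. Set $\varrho=ck_0$, where $c\in(0,\frac1{10}]$ is fixed so that $4\varrho\le\operatorname{Re}\kappa_j$ for all $j$ and all $k_0\in\mathcal I$. Double integrals below are taken with respect to area.

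**Proposition 5.** *For every $\delta>0$ there is $\sigma>0$ with the following property. For large $t$, and $k_0\in\mathcal I$ with $k_0\ge t^{-\sigma}$, there is a smooth matrix function $Y$ on $\mathbb C\setminus\mathbb R$ such that:*

*(i) $Y^{\pm1}$ are bounded, $Y\to I$ at infinity, $Y(-k)=\sigma_1Y(k)\sigma_1$, and $Y_+=Y_-J$ on $\mathbb R\setminus\{\pm k_0\}$.*

*(ii) $Y=d^{-\sigma_3}$ for $|\operatorname{Im}k|\ge2\varrho$.*

*(iii) Uniformly in $k_0$, the function $W=(\bar\partial Y)Y^{-1}$ satisfies*
$$\sup_k\iint\frac{|W(s)|}{|k-s|}+\iint\langle s\rangle^2|W(s)|=O(t^{b-\frac12+\delta}), \tag{11}$$
$$-\frac1\pi\iint sW(s)=-\sqrt{\frac{k_0}{48t}}\,(\mathsf B+\sigma_1\mathsf B\sigma_1)+O(t^{2b-1+\delta}). \tag{12}$$

*Proof.* We write $X\lesssim X'$ if $|X|\le C(1+k_0^{-1})^C(\ln t)^CX'$. We have $|\nu'(s)|\le C/s$, with rapid decay at infinity. Hence $|\nu|$ and $|\chi|$ are $O(1+|\ln k_0|)$. It follows that
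$$e^{C|\nu|},\ e^{\pm\chi},\ \psi_{12},\ \psi_{21}\lesssim1,\qquad \lambda^{\pm1}\lesssim t^{b/2}.$$
The function $\chi'$ is a Cauchy integral with a smooth density, so $\chi'(k)\lesssim1+|\ln|k-k_0||$ for $|k-k_0|\le2\varrho$.

*Step 1: the outer approximation.* Write $k=k_1+ik_2$ and $D=\big||k_1|-k_0\big|$. Let $\phi_0$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$\eta(k)=\phi_0(k_2/\varrho)\,\phi_0(4k_2/D).$$
This function is smooth away from $\pm k_0$, and $\bar\partial\eta\lesssim1+1/D$. In $\mathbb C^+$ define
$$\mathcal T=\begin{pmatrix}1&\eta R_-(k_1)e^{-i\theta}\\0&1\end{pmatrix}\ \text{ for }|k_1|<k_0,\qquad \mathcal T=\begin{pmatrix}1&0\\-\eta\,\dfrac{R_-(-k_1)}{\omega(k_1)}e^{i\theta}&1\end{pmatrix}\ \text{ for }|k_1|\ge k_0 .$$
In $\mathbb C^-$ put $\mathcal T(k)=\sigma_1\mathcal T(-k)\sigma_1$. Direct multiplication shows that $Y^{\rm out}=d^{-\sigma_3}\mathcal T$ has exactly the jump (6).

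We have $\operatorname{Im}\theta=8tk_2(3k_1^2-3k_0^2-k_2^2)$. So on $\operatorname{supp}\eta$ the exponential in $\mathcal T$ is bounded by
$$\mathcal E=e^{-16tk_0D|k_2|}\,\mathbf 1_{\operatorname{supp}\eta}.$$
For $p\ge1$ we have $\int\mathcal E^p\,dk_2\le\min(D,(tk_0D)^{-1})$. Therefore
$$\big\|\langle k\rangle^{-2}(1+|\ln D|)\,\mathcal E\big\|_{L^p}\lesssim t^{-1/p}. \tag{13}$$
Where $|k\mp k_0|\geq\varrho$ for both signs, $d^{\pm1}\lesssim1$, and so
$$(\bar\partial Y^{\rm out})(Y^{\rm out})^{-1}\lesssim\langle k\rangle^{-4}\mathcal E. \tag{14}$$

*Step 2: the local approximation.* In the disc $|k-k_0|\le2\varrho$, introduce the conformal coordinate
$$w=4\sqrt{t(k+2k_0)}\,(k_0-k),\qquad\text{so that}\qquad\theta=-16tk_0^3+\tfrac12w^2 .$$
Let $J_0$ and $\mathcal T_0$ be obtained from $J$ and $\mathcal T$ by freezing $R_-(\pm\,\cdot)$ and $\omega$ at $k_0$. Let $d_0=\lambda e^{8itk_0^3}w^{-i\nu}$. Then $d_0^{-\sigma_3}\mathcal T_0$ has the jump $J_0$.

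Appendix B provides a bounded matrix $Y^{\rm loc}$ of determinant one, analytic in the disc off $\mathbb R$, with the same jump $J_0$. Thus $N=Y^{\rm loc}\mathcal T_0^{-1}d_0^{\sigma_3}$ is continuous for $k\neq k_0$. We also prove there that:

* on the annulus $\varrho\le|k-k_0|\le2\varrho$,
$$N-I-\mathsf B/w\lesssim t^{b-1}; \tag{15}$$
* on $\operatorname{supp}\eta$, the column of $Y^{\rm loc}$ that is unchanged by right multiplication by $\mathcal T_0$ is $\lesssim t^{b/2}$.

Let $\xi$ be a smooth cutoff, equal to $1$ for $|k-k_0|\le\varrho$ and compactly supported in the disc, with $\bar\partial\xi\lesssim1$. In the disc put
$$Y=\big(I+\xi(N-I)\big)Y^{\rm out}.$$
Define $Y$ by symmetry near $-k_0$, and put $Y=Y^{\rm out}$ elsewhere. On the annulus $N-I\lesssim t^{b-1/2}$, so $Y$ is invertible there if $\sigma$ is small.

*Step 3: estimates.* For $|k-k_0|\le\varrho$ we have $Y=Y^{\rm loc}Q$, where $Q=\mathcal T_0^{-1}\Delta^{\sigma_3}\mathcal T$ and
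$$\Delta=\frac{d_0}{d}=\Big(\frac{(k+k_0)\sqrt{k+2k_0}}{\sqrt{12k_0^3}}\Big)^{-i\nu}e^{\chi(k_0)-\chi(k)} .$$
Here $\Delta^{\pm1}\lesssim1$ and $\Delta-1\lesssim|k-k_0|(1+|\ln|k-k_0||)$. In particular $Y^{\pm1}$ are bounded near $k_0$, which completes (i) and (ii).

For $k\in\mathbb C^+$ with $k_1<k_0$, the only nonzero entry of $(\bar\partial Q)Q^{-1}$ is the upper right one:
$$\Big(\tfrac12\eta\Delta^2R_-'(k_1)+\big(\Delta^2R_-(k_1)-r_1\big)\bar\partial\eta\Big)e^{-i\theta}\lesssim(1+|\ln D|)\,\mathcal E .$$
The conjugate of this nilpotent matrix by $Y^{\rm loc}$ is quadratic in the first column of $Y^{\rm loc}$, which is the unchanged column. The other three sectors are treated in the same way. Hence
$$W\lesssim t^b(1+|\ln D|)\,\mathcal E,\qquad|k-k_0|\le\varrho .$$

On the annulus, $\bar\partial N=-Nd_0^{-\sigma_3}(\bar\partial\mathcal T_0)\mathcal T_0^{-1}d_0^{\sigma_3}\lesssim\mathcal E$. Together with (14) and (15), this gives
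$$W-(\bar\partial\xi)\,\mathsf B/w\lesssim t^{2b-1}+\mathcal E .$$

These bounds, (13), (14) and the symmetry $W(-k)=-\sigma_1W(k)\sigma_1$ give $\|\langle k\rangle^2W\|_{L^1}\lesssim t^{b-1/2}$, and $\|W\|_{L^p}\lesssim t^{b-1/p}$ for $p>2$. Take $p>2$ with $\frac12-\frac1p<\frac\delta2$. Then take $\sigma$ so small that the factors hidden in $\lesssim$ are $O(t^{\delta/2})$. Hölder's inequality yields (11).

Finally, by the Cauchy–Pompeiu formula,
$$-\frac1\pi\iint\frac{s\,\bar\partial\xi(s)}{w(s)}=k_0\operatorname*{Res}_{k_0}\frac1w=-\sqrt{\frac{k_0}{48t}} .$$
The disc at $-k_0$ contributes the term with $\sigma_1\mathsf B\sigma_1$. The rest of $W$ contributes $\lesssim t^{2b-1}$. This proves (12). ∎

The vector $E=MY^{-1}$ has no jump, is bounded near $\pm k_0$, tends to $(1,1)$ at infinity, and satisfies $\bar\partial E=-EW$ away from its poles. If $n=1$, Liouville's theorem and the symmetry $E(-k)=E(k)\sigma_1$ give
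$$E(k)=(1,1)+\frac{(0,\mathsf a)}{k-i\kappa_1}-\frac{(\mathsf a,0)}{k+i\kappa_1}-\frac1\pi\iint\frac{E(s)W(s)}{k-s},\qquad \mathsf a=\frac{ig_1^-E_1(i\kappa_1)}{d(i\kappa_1)^2}. \tag{16}$$
If $n=0$, the same formula holds with $\mathsf a=0$.

*Proof of Proposition 4 in Case II.* On $\Omega_l$ we have $k_0\to k_*$. Apply Proposition 5 with a small interval $\mathcal I$ around $k_*$ and with $\delta<\frac12-\sup_{\mathcal I}|\operatorname{Im}\nu|$.

The poles in (16) stay away from the strip containing $\operatorname{supp}W$. So (11) gives $|E|\le C(1+|\mathsf a|)$ on that strip, and the integral in (16) is $o(1)(1+|\mathsf a|)$.

The function $y=E_1(i\kappa_1)=m_-(x,t,i\kappa_1)\,d(i\kappa_1)$ is continuous in $(x,t)$. The first component of (16) at $k=i\kappa_1$ reads
$$y\Big(1+\frac{c_1^-e^{\zeta}}{2\kappa_1d(i\kappa_1)^2}\Big)=1+o(1)(1+|y|).$$
Since $d(i\kappa_1)$ has a finite nonzero limit as $k_0\to k_*$, this is (8). ∎

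**Theorem 3.** *Let $u_0$ be as in Theorem 1(a) with $\mu\neq0$, or as in Theorem 2 with $L$ having no eigenvalues. For all $k_{\max},\delta>0$ there is $\sigma>0$ such that, as $t\to\infty$, uniformly for $t^{-\sigma}\le k_0\le k_{\max}$,*
$$u(x,t)=\sqrt{\frac{k_0}{6\pi t}}\,e^{\frac{\pi\nu}2}\Big[r_1\Gamma(1+i\nu)e^{i\Phi}+r_2\Gamma(1-i\nu)e^{-i\Phi}\Big]+O\big(t^{-1+2|\operatorname{Im}\nu|+\delta}\big), \tag{17}$$
*where*
$$\Phi=16tk_0^3-\nu\ln(192tk_0^3)+\frac\pi4+2\int_{k_0}^\infty\ln\frac{s-k_0}{s+k_0}\,d\nu(s).$$

*Proof.* In the setting of Theorem 1(a), $\operatorname{Re}V>0$ on $\mathbb R\cup\{\infty\}$, and
$$2\pi\operatorname{Im}\nu(k)=\arg V(k)+\arg V(-k).$$
In the setting of Theorem 2, $\operatorname{Im}\nu$ is uniformly small once the neighbourhood of $q$ is small enough. Also $\mu$ is close to a positive number, because for $q$ the function $A$ is positive on the upper imaginary axis. In both cases
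$$\sup_{k>0}|\operatorname{Im}\nu(k)|<\frac12,\qquad \nu(k)=\frac1\pi\ln\frac{\mu}{2k}+O(k^2)\quad(k\to+0), \tag{18}$$
with the principal logarithm.

Apply Proposition 5 on $(0,k_{\max}]$, with $\delta/2$ in place of $\delta$. We may assume that $\delta$ is small. By (16) and (11), $E=(1,1)+O(t^{b-1/2+\delta/2})$ uniformly. As $k\to i\infty$,
$$E=(1,1)+\frac{e^{(1)}}k+\frac{e^{(2)}}{k^2}+O(k^{-3}),\qquad e^{(j)}=-\frac1\pi\iint s^{j-1}E(s)W(s).$$
For large $\operatorname{Im}k$ we have $E_1E_2=M_1M_2=Tm_+m_-$. Item 4 of Proposition 2, together with (11) and (12), gives
$$u=2\big(e_1^{(2)}+e_2^{(2)}+e_1^{(1)}e_2^{(1)}\big)=-\sqrt{\frac{k_0}{3t}}\,(\mathsf B_{12}+\mathsf B_{21})+O(t^{2b-1+\delta}).$$
This is (17). ∎

**Corollary 2.** *In Theorem 3, suppose that $\gamma=|\arg\mu|/\pi\neq0$. There is $\alpha_0<1$ such that, for $\alpha_0<\alpha<1$ and $s>0$,*
$$|u(-st^\alpha,t)|\asymp t^{\frac{\alpha-3}4+\gamma\frac{3\alpha-1}2}(\ln t)^{\frac12-\gamma},\qquad t\to\infty .$$
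*Moreover, for some $c>0$ and all large $t$,*
$$\|u(\cdot,t)\|_{L^\infty}\ge\frac{c\,t^{\gamma-1/2}}{\ln t},\qquad \|u(\cdot,t)\|_{L^2}\ge\frac{c\,t^{\gamma}}{(\ln t)^{3/2}} .$$

*Proof.* As $k_0\to0$, we have $r_1,r_2\to-1$ and $\operatorname{Re}\chi(k_0)\to0$. By (18), $\operatorname{Re}\nu\sim\Lambda:=\pi^{-1}\ln(1/k_0)$ and $b=\gamma+O(k_0^2)$.

Take $\delta=\frac14-\frac\gamma2$ and decrease $\sigma$ if necessary. Then one of the two terms in (17) dominates both the other term and the error. Stirling's formula gives
$$|u(x,t)|\sim\sqrt{\frac{k_0\Lambda}{3t}}\Big(\frac{192\,tk_0^3}{\Lambda}\Big)^{b}\qquad(t\to\infty,\ k_0\to0,\ k_0\geq t^{-\sigma}). \tag{19}$$
For $k_0^2\le2/\ln t$ we have $t^b\asymp t^\gamma$. The first claim follows by taking $k_0^2=st^{\alpha-1}/12$. For the lower bounds, apply (19) on the interval $1\le k_0^2\ln t\le2$, whose length in $x$ is $12t/\ln t$. ∎

**Remark 4.** Multiplying the data in Corollary 1 by a constant phase produces arbitrarily small global solutions with $\gamma$ arbitrarily close to any prescribed number in $(0,\frac12)$. We claim only lower bounds for the norms, since (17) does not cover the whole line.

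## 5. Comparison with real-valued solutions

For real data, $r_2=\bar r_1$, the quantities $\nu$ and $\Phi$ are real, and $|r_1\Gamma(1+i\nu)|^2e^{\pi\nu}=2\pi\nu$. The main term in (17) becomes
$$\sqrt{\frac{4\nu k_0}{3t}}\,\cos\big(\Phi+\arg r_1+\arg\Gamma(1+i\nu)\big).$$
This is the familiar dispersive wave [1, 11], whose two exponentials have equal size. For complex data they are multiplied by $(tk_0^3)^{\pm\operatorname{Im}\nu}$.

For small data and fixed $k_0$ we have $\nu=O(\varepsilon^2)$, so this imbalance is weak. By (18), it becomes of order one in the exponent when $k_0\ll|\mu|$. This explains how $\int|u|^2$ can grow at a rate independent of the size of the data, while $\int u^2$ is conserved.

## Appendix A

*Proof of Proposition 1.* Kenig, Ponce and Vega [14] solve (1) in $H^s$, $s>3/4$, on a time interval depending only on $\|u_0\|_{H^s}$. They prove uniqueness, and persistence of higher Sobolev regularity on the same interval. Their proof is a contraction argument and applies unchanged to complex-valued functions. Taking $s=1$, we obtain a maximal solution in $H^\infty$, with the stated blow-up alternative.

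Decay persists by a weighted energy estimate, as in [13]. Let $\rho=(1+x^2)^{1/2}(1+x^2/R^2)^{-1/2}$ with $R\geq1$, and put $a_j=\|\rho^{\,l-j/2}\partial_x^ju\|_{L^2}$ for $0\le j\le2l$. On compact time intervals, $u_x$ is bounded. Integration by parts gives, uniformly in $R$,
$$\frac{d}{dt}a_0^2\le C(a_0^2+a_1^2),\qquad a_j^2\le a_{j-1}(a_{j+1}+Ca_j)\quad(0<j<2l).$$
The second inequality implies $a_1\le C(a_0+a_{2l})$, and $a_{2l}$ is bounded. By Gronwall's lemma, $a_0$ is bounded uniformly in $R$. Since $l$ is arbitrary, $u(\cdot,t)\in\mathcal S$, and smoothness in $t$ follows from (1). ∎

*Proof of item 5 of Proposition 2.* The $j$-th $k$-derivative of $(e^{2ik|y-x|}-1)/(2ik)$ is bounded by $C\langle x\rangle^{j+1}\langle y\rangle^{j+1}$ for $\operatorname{Im}k\geq0$. Iterate the Volterra equation (2) and its first two $k$-derivatives. This shows that $\langle x\rangle^{-j-1}\partial_k^j(m_\pm-1)$, $j\le2$, are uniformly bounded functions of $(x,k)$ that are locally Lipschitz in $u_0$ with respect to $\|\cdot\|_*$. They vanish when $u_0=0$.

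Substitution into the definitions of $A$ and $B$ gives the claims. One iteration at $k=0$ gives (4). ∎

## Appendix B

We use the parabolic cylinder model of Its [12], with estimates that are uniform in the order. For $|c|=1$ put $\mathcal D_a^c(w)=e^{-ia\arg c}D_a(cw)$, and define
$$\Psi(w)=\begin{pmatrix}\mathcal D^{c}_{i\nu}&\psi_{12}\mathcal D^{c'}_{-i\nu-1}\\ \psi_{21}\mathcal D^{c}_{i\nu-1}&\mathcal D^{c'}_{-i\nu}\end{pmatrix},\qquad (c,c')=\begin{cases}(e^{-3\pi i/4},e^{-\pi i/4}),&\operatorname{Im}w>0,\\(e^{\pi i/4},e^{3\pi i/4}),&\operatorname{Im}w<0.\end{cases}$$
Since $\psi_{12}\psi_{21}=\nu$, the recurrences for $D_a$ [17, §12.8] show that in both half-planes
$$\Psi'=\begin{pmatrix}-iw/2&i\psi_{12}\\-i\psi_{21}&iw/2\end{pmatrix}\Psi .$$
Hence the jump of $\Psi$ is constant, and $\det\Psi=1$ by the behaviour as $w\to\pm i\infty$. The diagonal entries of the jump are found by letting $w\to\pm\infty$. The off-diagonal entries follow from the Wronskian of $D_a(z)$ and $D_a(-z)$, which equals $\sqrt{2\pi}/\Gamma(-a)$. The result is
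$$\Psi(w-i0)=\Psi(w+i0)\begin{pmatrix}1&r_1\\-r_2&1-r_1r_2\end{pmatrix}.$$
The map $k\mapsto w$ exchanges the half-planes. So $Y^{\rm loc}=\lambda^{-\sigma_3}\Psi(w)e^{i\theta\sigma_3/2}$ has the jump $J_0$.

Let $a\in\{\pm i\nu,\pm i\nu-1\}$. We claim that $|D_a(z)|\le Ce^{C|\nu|}$ for $|z|\le1$, and that
$$D_a(z)=z^ae^{-z^2/4}\big(1+O(e^{C|\nu|}z^{-2})\big),\qquad |z|\ge1,\quad|\arg z|\le\tfrac{3\pi}4-\tfrac1{20}. \tag{20}$$
For $-\frac52\le\operatorname{Re}a\le-\frac12$, use the representation [17, §12.5]
$$D_a(z)=\frac{e^{-z^2/4}}{\Gamma(-a)}\int_0^{\infty e^{i\varphi}}s^{-a-1}e^{-zs-s^2/2}\,ds .$$
For $|z|\le1$ take $\varphi=0$. Otherwise choose $|\varphi|\le\frac\pi4$ with $|\varphi+\arg z|\le\frac\pi2-\frac1{20}$. On this ray $|e^{-s^2/2}-1|\le|s|^2/2$. Since $|1/\Gamma(-a)|\le Ce^{C|a|}$, both claims follow. The remaining orders are reached by $D_a=zD_{a-1}-(a-1)D_{a-2}$.

In the disc, $|\arg w-\arg(k_0-k)|<0.04$. So where $\eta<1$, the point $w$ makes an angle greater than $\frac1{20}$ with the real axis. Where $\eta>0$, that angle is less than $\frac\pi8$.

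In the first region, (20) applies to all entries of $\Psi$, and gives
$$Y^{\rm loc}d_0^{\sigma_3}-I-\mathsf B/w\lesssim t^b|w|^{-2},\qquad|w|\ge1. \tag{21}$$
In the second region, replace $\eta$ by $1$ in $\mathcal T_0$. By the jump relation, one column of $Y^{\rm loc}\mathcal T_0^{-1}$ is then unchanged. The other is the analytic continuation of the corresponding column from the opposite half-plane. For $k_1>k_0$ it carries the extra factor $e^{2\pi\nu}$, which compensates the change of branch of $w^{\pm i\nu}$.

All arguments of the functions $D_a$ now have $|\arg z|\le3\pi/8$. So (21) holds with $Y^{\rm loc}\mathcal T_0^{-1}$ in place of $Y^{\rm loc}$. The actual matrix $N$ is a convex combination of the versions with $\eta=0$ and $\eta=1$. Since $|w|^{-2}\lesssim t^{-1}$ on the annulus, (15) follows.

Finally, suppose that the unchanged column is the first one. By the bounds on $D_a$, its entries are
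$$\lesssim(\sqrt t/\langle w\rangle)^{\operatorname{Im}\nu}\qquad\text{and}\qquad\lesssim t^{-\operatorname{Im}\nu/2}\langle w\rangle^{-1-\operatorname{Im}\nu}.$$
Both are $\lesssim t^{b/2}$, because $\langle w\rangle\lesssim\sqrt t$. The second column is treated symmetrically. ∎
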